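\documentclass[a4paper,pre,10pt,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[english]{babel}

\begin{document}
\title{Exact dynamic scaling and crossover of the critical modes at the quantum phase transition of a damped Boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical dynamics of the lattice $\phi^4$ Boson system with Ohmic damping $\gamma$ is treated without perturbation theory. In every dimension $d\ge1$ and at any interaction strength, the zero-temperature relaxation time is proved to be proportional to the static susceptibility up to one logarithm, so that $z=2-\eta$. The critical equal-time correlations decay with exponent $d$, and the noise has the $1/f$ exponent. For $d\ge2$ we prove $z=2$. For $d\ge3$ the relaxation time equals $\xi+\gamma\xi^2$, where $\xi$ is the correlation length, up to logarithms and uniformly in $\gamma$. The bounds locate the crossovers between the adiabatic, dissipative quantum and classical modes.
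\end{abstract}

\maketitle

Quantum phase transitions in open systems continue to attract attention. At zero temperature statics cannot be separated from dynamics \cite{Hertz}, so a thermostat can change the universality class. From the form of the bare Keldysh propagator, Vasin \cite{V} argued that a damped Boson system has three critical modes: an adiabatic quantum mode (AQM), a dissipative quantum mode (QCDM) with $1/f$ noise, and a classical mode (CCDM). This picture was later developed by one-loop renormalization \cite{VV}. The best results on the QCDM come from two sources. In the expansion in $2-d$ the damping is not renormalized at any order, which gives $z=2-\eta$ \cite{Pankov}. Monte Carlo studies of dissipative Ising models give $z+\eta=2.00(1)$ for $d=1$ \cite{Werner} and $z\approx2$ for $d=2$ \cite{Sperstad}. The rigorous results on lattice quantum critical exponents that are known to us concern undamped models \cite{Bj}.

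Below, these scaling laws are proved for the interacting system, with no small parameter and no scaling hypothesis. The main results are the bounds (\ref{main}) on the relaxation time in all dimensions, the crossover law (\ref{cross}), the bounds (\ref{G3}), (\ref{G2}), (\ref{G1}) on critical correlations, and the bounds (\ref{noise}) on the noise. Two ideas are borrowed. The Simon--Lieb inequality is used as in work on long-range percolation \cite{LR}. For $d\ge2$ it is applied to a random set built from reflected currents, as Duminil-Copin and Panis did for classical models \cite{DCP}. Their inequality contains the nearest-neighbour coupling, which diverges in continuous time, so we derive a version that survives this limit and allows for the bath.

Let $\hbar=k_B=1$. On the lattice $\mathbb Z^d$ consider the Ginzburg--Landau (GL) model with a Caldeira--Leggett bath \cite{CL} at each site:
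\begin{equation}
H=\sum_x\Big[\frac{p_x^2}2+\frac r2\phi_x^2+\frac\lambda4\phi_x^4\Big]+\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_{x,j}\Big[\frac{p_{xj}^2}{2m_j}+\frac{m_jE_j^2}2(q_{xj}-\phi_x)^2\Big].
\end{equation}
The Ohmic limit is $\sum_jm_jE_j^2\delta(E-E_j)\to(2\gamma/\pi)e^{-E}$. The dissipative Ising model is obtained by putting $\phi_x=\sigma^z_x$ and replacing the first bracket by $-r\sigma^x_x$, $r>0$. Statements refer to both models unless the GL model is specified. Integrating out the oscillators gives the ferromagnetic kernel $J(\tau)=\gamma/[\pi(1+|\tau|)^2]$ in imaginary time, periodized with period $\beta=1/T$. For $y\ge0$ we write
\begin{equation}
K(y)=\frac{y^2}f+\sum_jD_j\ \ge\ c\,(y^2+\gamma y),\qquad D_j=\frac{m_jE_j^2y^2}{E_j^2+y^2},
\end{equation}
with $f=1$ in the GL model and $f=4r$ in the Ising model. Throughout, $\lambda>0$, $0<\gamma\le1$, $0\le T\le1$ and $|r|\le r_0$, where $r_0\ge1$ is arbitrary. Positive constants $c,C$ depend only on $d,\lambda,r_0$, while $c_\gamma,C_\gamma$ may also depend on $\gamma$. The maximum norm is $|x|$, and $|\tau|\le\beta/2$.

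Let $G(x,\tau)=\langle\phi_x(\tau)\phi_0(0)\rangle$ be the imaginary-time correlation function of the infinite system with free boundary conditions, and $\hat G(k,\omega)$ its Fourier transform. Put
\begin{equation*}
g(\tau)=\sum_xG(x,\tau),\quad \chi=\int g\,d\tau,\quad \Theta(L)=\int_{|\tau|>L}g\,d\tau,\quad X(R)=\sum_{|x|>R}\int G\,d\tau .
\end{equation*}
We are interested in finite but large susceptibility $\chi$. The correlation length $\xi$ is the least $R$ with $X(R)\le\chi/8$. The imaginary-time correlation scale $t_E$ is the least $L$ with $\Theta(L)\le\chi/8$.

The real-time dynamics is described by the Kubo product $(A,B)=\int_0^\beta\langle A^\dagger(\tau)B\rangle d\tau$. In this product $\mathcal L=[H,\cdot\,]$ is self-adjoint, and $(\mathcal LA,\mathcal LB)=\langle[A^\dagger,[H,B]]\rangle$. Let $\mu$ be the spectral measure of $|\mathcal L|$ for the uniform Fourier mode of $\phi$, or any of its limit points in infinite volume. It has mass $\chi$. After a weak static field is switched off, the order parameter relaxes as $\Phi(t)=\int\cos(Et)\,\mu(dE)$. The retarded function at frequency $iy$ and the Keldysh (noise) spectrum are
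\begin{equation}
\mathcal R(y)=\int\frac{E^2\,\mu(dE)}{E^2+y^2},\qquad \mathcal S(dE)=\frac E2\coth\Big(\frac E{2T}\Big)\mu(dE).
\end{equation}
One has $\mathcal R(y)=\hat G(0,y)$ at the positive Matsubara frequencies, and for all $y>0$ if $T=0$. The relaxation time is defined as $t_*=\inf\{t:\mathcal R(1/t)\ge\chi/2\}$. It is the time at which the average $t^{-1}\int_0^\infty e^{-t'/t}\Phi(t')dt'=\chi-\mathcal R(1/t)$ has fallen by half.

We need some known properties of ferromagnets. Take finitely many sites and oscillators, and discretize $\tau$ with step $a$. Whether or not the oscillators are integrated out, the path integral becomes a classical system with pair couplings $J_{uv}\ge0$ and even single-site weights. Inequalities are applied to this system. Then we take the limit $a\to0$, the Ohmic limit, the infinite-volume limit and, for $T=0$, the limit $\beta\to\infty$. The properties are as follows (see also \cite{FFS}).

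(i) $G\ge0$, and $G$ decreases when $r$ or $\lambda$ grows or when sites are deleted (Griffiths).

(ii) $G$ is non-increasing in $|\tau|$ and in each $|x_i|$, and $G(x,\tau)\ge G(y,\tau)$ if $\sum_i|x_i|\le|y|$ \cite{MMS}. In particular $g(\tau)\le\chi/(2|\tau|)$.

(iii) $\hat G(k,0)\le1/\varepsilon_k$, where $\varepsilon_k=2\sum_i(1-\cos k_i)$ \cite{FSS}.

(iv) The connected four-point function satisfies $U_4\le0$ \cite{Leb}. Hence $-\partial_rG\le C\,G*G$, where $*$ is convolution in space and time. (For Ising spins one differentiates with respect to $\tanh J_{uv}=e^{-2ar}$ on the time bonds.) In the GL model the Aizenman--Graham inequality \cite{AG} holds in the form
\begin{equation*}
|U_4(1,2,3,4)|\le C\lambda\int dw\,\langle\phi_1\phi_2;\phi_w^2\rangle\,G(w,3)G(w,4).
\end{equation*}
Here the semicolon denotes a covariance and $w$ runs over space and time.

(v) If $o\in S$, $w\notin S$, and $G_S$ is computed with all sites outside $S$ deleted, then \cite{SL}
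\begin{equation*}
G(o,w)\le\sum_{u\in S,\,v\notin S}G_S(o,u)J_{uv}G(v,w).
\end{equation*}
For Ising spins $J_{uv}$ may be replaced by $\tanh J_{uv}$. A standard consequence is that periodic boundary conditions give the same $G$ and $\chi$ whenever $\chi<\infty$.

Let us begin with a bound that holds in all modes and identifies the classical one. Let $A$ and $Q_j$ be the normalized Fourier modes of $\phi$ and $q_j$ with wave vector $k$, and let $\chi_k=(A,A)=\hat G(k,0)$. A static force acting on $q_j-\phi$ only shifts $q_j$. Therefore the operators $Q_j-A$ are orthogonal to $A$ and to each other, and have squared norms $1/(m_jE_j^2)$. For $Y=\alpha A+\sum_jb_j(Q_j-A)$ with real coefficients,
\begin{align*}
\big(A,(1+\mathcal L^2/y^2)^{-1}A\big)&\ge2(A,Y)-(Y,Y)-y^{-2}(\mathcal LY,\mathcal LY)\\
&\ge(2\alpha-\alpha^2)\chi_k-\sum_j\frac{b_j^2}{D_j}-\frac f{y^2}\Big(\alpha-\sum_jb_j\Big)^2 .
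\end{align*}
We used $(\mathcal LA,\mathcal LA)\le f$, $(\mathcal LQ_i,\mathcal LQ_j)=\delta_{ij}/m_j$ and $(\mathcal LA,\mathcal LQ_j)=0$. With $b_j=\alpha D_j/K$ the last two terms give $-\alpha^2/K$, and the maximum over $\alpha$ is $\chi_k^2K/(1+\chi_kK)$. Subtracting from $\chi_k$, we get for all $y>0$ and all Matsubara frequencies $\omega$
\begin{equation}
\mathcal R(y)\le\frac1{\chi^{-1}+K(y)},\qquad \hat G(k,\omega)\le\frac1{\max(\chi^{-1},\varepsilon_k)+K(|\omega|)} .
\label{IR}
\end{equation}
Define $t_0=\gamma\chi+\sqrt\chi$. If $yt_0\ge2$, then $\chi K(y)\ge cyt_0$. Also $\mu([y,\infty))\le2\mathcal R(y)\le2/K(y)$. It follows that
\begin{equation}
t_*\ge ct_0,\qquad \mu([y,\infty))\le\frac{C\chi}{yt_0}.
\label{slow}
\end{equation}
This is a quantum counterpart of the bound for kinetic Ising models \cite{Halperin}. When $Tt_0\gg1$, almost all of $\mu$ lies at $E\ll T$, where the fluctuation--dissipation relation takes its classical form $\mathcal S\approx T\mu$. This region is the CCDM.

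The bound (\ref{IR}) also shows that the quantum critical point exists. If $T=0$ and $\chi<\infty$, then $\langle\phi^2\rangle\le I=(2\pi)^{-d-1}\int dk\,d\omega/(\varepsilon_k+K)<\infty$. In the Ising model this is impossible for small $r$, since $I\to0$ as $r\to0$. In the GL model, integration by parts and $U_4\le0$ give $\chi^{-1}\le r+3\lambda\langle\phi^2\rangle$, so it is impossible for $r<-3\lambda I$. By (iv), $\chi^{-1}$ is continuous in $r$, and it is positive for large $r$. Thus $\chi$ takes all large values as $r$ decreases to a critical value $r_c$, and $G$ increases to the critical function $G_c$. We take $r_0>|r_c|$. For $d\ge2$, and in the Ising model, this can be done uniformly in $\gamma$.

Now let us turn to the dissipative quantum mode, where an upper bound on $t_*$ is needed. Integrate out the bath and apply (v) to the slab $S=\{|\tau|\le L\}$, $2\le L<\beta/2$. Put $h(\tau)=\sum_xG_S(0,(x,\tau))\le g(\tau)$. Summing over $w\notin S$ gives
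\begin{equation*}
\Theta(L)\le\chi\Big[2b\,h(L)+\frac{2\gamma}\pi\int_{|\tau|\le L}\frac{g(\tau)\,d\tau}{1+L-|\tau|}\Big],
\end{equation*}
with $b\le1$ in the Ising model and $b=1/a$ in the GL model. By (ii), the integral is at most $C\chi L^{-1}\ln L$, and $h(L)\le\chi/(2L)$.

The factor $1/a$ is compensated by the boundary condition $h(L+a)=0$. Let $\Delta_a$ be the discrete second derivative. For $0<\tau\le L$, integration by parts gives
\begin{equation*}
-\Delta_ah+\Big(r+\int J\Big)h-J*h=-\lambda\sum_x\langle\phi_x^3(\tau)\phi_0(0)\rangle_S\le0 .
\end{equation*}
A convolution of even non-increasing functions is again even and non-increasing, so $J*g\le C\chi/|\tau|$. Hence $\Delta_ah\ge-M$ on $[L-1,L]$, with $M=C\chi/L$. In the variable $s=L+a-\tau$, the function $h-Ms(1-s)/2$ is convex on $[0,1]$ and vanishes at $s=0$. Therefore $h(L)/a\le g(L-1)+M/2\le C\chi/L$. In both models we obtain
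\begin{equation}
\Theta(L)\le C\chi^2\,\frac{1+\gamma\ln L}L,\qquad\text{so that}\qquad t_E\le C\chi(1+\gamma\ln\chi).
\label{tE}
\end{equation}

To pass to real time, note that for $0<\omega\le1/(2t_E)$
\begin{equation*}
\chi-\hat G(0,\omega)=\int(1-\cos\omega\tau)\,g\,d\tau\le2\Theta(t_E)+\tfrac12\omega^2t_E^2\chi<\chi/2 .
\end{equation*}
If $4\pi Tt_E\le1$, the interval $[1/(4t_E),1/(2t_E)]$ contains a frequency at which $\hat G(0,\omega)=\mathcal R(\omega)$. Then $t_*\le4t_E$. Together with (\ref{slow}) this proves the first result: \emph{for every $d\ge1$ and any interaction strength,}
\begin{equation}
c\,\gamma\chi\le t_*\le C\chi(1+\gamma\ln\chi)\qquad\text{whenever}\quad T\chi\ln\chi\le c .
\label{main}
\end{equation}
At $T=0$ we thus have $\ln t_*/\ln\chi\to1$ as $r\to r_c$. In terms of the exponents defined by $t_*\sim\xi^z$ and $\chi\sim\xi^{2-\eta}$, this is $z=2-\eta$.

Next we estimate $\xi$ at $T=0$. Since $G\ge0$, its sum over $|x|\le R$ is at most $2^d$ times its sum with the weight $\prod_i(1-|x_i|/2R)_+$. The latter is an average of the Fourier transform against the Fej\'er probability density, which has width $1/R$. The same applies in time. For $R\ge1$, (\ref{IR}) and (ii) then give
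\begin{gather}
\sum_{|x|\le R}\int G\,d\tau\le CR\sqrt\chi,\qquad \sum_{|x|\le R}G(x,t)\le\frac{CR}{\sqrt{\gamma t}},\label{F1}\\
\sum_{|x|\le R}G(x,0)\le\frac C\gamma\ln(2+\gamma R),\qquad\text{and}\quad\sum_{|x|\le R}G(x,0)\le CR\quad\text{if }d\ge2 .\label{F2}
\end{gather}
For (\ref{F1}) it is enough to integrate over $k_1$, whose density is at most $CR$. For (\ref{F2}) one uses $\int d\omega/(\varepsilon_k+K)\le C\gamma^{-1}\ln(1+\gamma/|k|)\le C/|k|$. By (ii), $|x|^dG(x,0)$ also obeys the bounds (\ref{F2}) with $R=|x|$.

The first bound in (\ref{F1}) gives $\xi\ge c\sqrt\chi$. Let $F(n)=\sum_{x:\,x_1=n}\int G\,d\tau\le\chi/(2|n|)$. Applying (v) to half-spaces gives $X(R)\le2d\chi F(R)\le C\chi^2/R$. Hence in every dimension
\begin{equation}
c\sqrt\chi\le\xi\le C\chi .
\label{xi1}
\end{equation}

To go further in the GL model we need a sharper inequality. Keep the oscillators, so that all couplings are between nearest neighbours. Let $\theta$ be a reflection that preserves the couplings, fixes a set $\Pi$ of sites, and exchanges two sets $V_-$ and $V_+$ with no bond between them. Fix $o\in V_-$ and put $G^-(u)=G(o,u)-G(o,\theta u)$. We claim that for $w\notin V_-$
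\begin{equation}
G(o,w)\le\sum_{u\in V_-}G^-(u)\Big[\sum_{v\in\Pi}J_{uv}G(v,w)+3\lambda_uG(u,\theta u)G(u,w)\Big],
\label{fold}
\end{equation}
where $\lambda_u=a\lambda$ for the variables $\phi$ and $\lambda_u=0$ for the oscillators.

We first treat Ising spins on a finite graph, following \cite{DCP,ADTW}. In the random-current expansion each bond carries an integer $n_{uv}\ge0$ with weight $J_{uv}^{n_{uv}}/n_{uv}!$. The sources are the sites of odd total current. We normalize the total weight of sourceless currents to one, so that $G(u,v)$ is the weight of currents with sources $u,v$. Fold a current by reflecting its $V_+$ part onto $V_-$. Let $S$ be the set of sites of $V_-$ that the folded current does not connect to $\Pi$. If $v\in V_-\setminus S$, exchange the two sides along a path from $v$ to $\Pi$, chosen as a function of the folded current. This preserves the weight and toggles the sources at $v$ and $\theta v$. Consequently, sourceless currents with $v\notin S$ have weight $G(v,\theta v)$, and currents with sources $o,u\in S$ have weight $G^-(u)\ge0$.

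Apply (v) to $S$ and average over the sourceless currents with $o\in S$. Given $S$, the current inside $S$ is an independent sourceless current, so the factor $G_S(o,u)$ changes its sources to $o,u$. For $v\in\Pi$ the resulting weight is $G^-(u)$. For $v\in V_-$, condition on the folded cluster of $o$. Outside this cluster and its mirror image the current is sourceless on a symmetric subgraph. By (i), it connects $v$ to $\Pi$ with probability at most $G(v,\theta v)$. Thus
\begin{equation*}
[1-G(o,\theta o)]\,G(o,w)\le\sum_{u\in V_-}G^-(u)\Big[\sum_{v\in\Pi}J_{uv}G(v,w)+\sum_{v\in V_-}J_{uv}G(v,\theta v)G(v,w)\Big].
\end{equation*}

Now use the Griffiths--Simon construction \cite{GS}. A variable with quartic term $\lambda_u\phi^4/4$ is the $N\to\infty$ limit of $\zeta_u$ times the mean of a block of $N$ Ising spins. Here $\zeta_u^4=N/(3\lambda_u)$, and the couplings inside the block are $(1+o(1))/N$. Spins of different blocks are coupled by $J_{uv}\zeta_u\zeta_v/N^2$. Average the last inequality over the blocks of $o$ and $w$, and multiply it by $\zeta_o\zeta_w$. The bracket on the left tends to one. Bonds ending in $\Pi$ give the first term of (\ref{fold}). Bonds inside a block give the second term, with the coefficient $N/\zeta_u^4=3\lambda_u$. The remaining bonds carry a factor $\zeta_v^{-2}\to0$. The oscillators are included by giving them a quartic term that is sent to zero at the end. This proves (\ref{fold}).

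Take $\Pi=\{x_1=\ell\}$, sum (\ref{fold}) over $w$, and average over $R<\ell\le2R$. The sum of $G^-$ over the layer at distance $n$ from $\Pi$ is $F(\ell-n)-F(\ell+n)$. For $n\le R/2$ its average telescopes and is at most $Cn\chi/R^2$. For $n>R/2$ we use $G(u,\theta u)\le G(Re_1,0)$, where $e_1$ is a unit lattice vector, and bound the total of $G^-$ by $\chi$. This gives
\begin{equation*}
X(2R)\le\frac{C\chi^2}{R^2}\Big[1+\sum_{n=1}^RnG(ne_1,0)\Big].
\end{equation*}
By (ii) and (\ref{F2}), the bracket is at most $C_\gamma\ln R$ for $d=2$ and at most $C\ln[e+\min(R,1/\gamma)]$ for $d\ge3$. So in the GL model at $T=0$
\begin{equation}
\xi^2\le C_\gamma\,\chi\ln\chi\quad(d=2),\qquad \xi^2\le C\Lambda\chi\quad(d\ge3),\qquad \Lambda=\ln[e+\min(\chi,1/\gamma)] .
\label{xi2}
\end{equation}
With (\ref{main}) and (\ref{xi1}), this shows that \emph{for $d\ge2$ the exponents exist and equal $z=2$, $\eta=0$.}

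Let us now consider the adiabatic mode and its crossover to the QCDM. For this we need a bound on $t_E$ that stays accurate as $\gamma\to0$. Take the GL model with $d\ge3$ and $T\sqrt\chi\le1$. Apply (\ref{fold}) to the reflection about $\tau=\ell$ and average over $L\le\ell\le2L$, where $L\le\beta/6$. For $T>0$ this reflection fixes two planes. Both are at distance at least $L$ from $o$, and they are estimated in the same way.

The couplings to $\Pi$ are $1/a$ and $m_j/a$. The conditional mean of $q_j$ is $\phi$ smoothed with the normalized kernel $\frac12E_je^{-E_j|\tau|}$. Let $g_j$ be $g$ smoothed with this kernel. After summation over $w$, the first term of (\ref{fold}) becomes $2\chi(|g'|+\sum_jm_j|g_j'|)$, evaluated at the plane. The function $g_j$ is non-increasing in $|\tau|$, with $g_j\le\chi/(2|\tau|)$ and $|g_j'|\le\chi E_j^2/2$. So the average of this term is at most
\begin{equation*}
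\chi^2\Big[L^{-2}+\sum_jm_j\min(L^{-2},E_j^2)\Big]\le C\chi^2\kappa(L),\qquad \kappa(L)=\frac1{L^2}+\frac\gamma L .
\end{equation*}
The second term is estimated exactly as for the spatial reflection. Replacing $L$ by $L/3$, we find for all $L\le\beta/2$
\begin{equation}
\Theta(L)\le C\chi^2\Big[\kappa(L)+\frac\lambda{L^2}\int_0^Lt\,G(0,t)\,dt\Big].
\label{time}
\end{equation}

The infrared bound gives only $G(0,t)\le C/t$, which is too weak for small $\gamma$. We improve it self-consistently. Let $t_m=\min(\chi^2,\beta/2)$, and let $W\ge1$ be the least number such that
\begin{equation*}
G(0,t)\le W\kappa(t)^{1/2}/t\qquad\text{for }1\le t\le t_m .
\end{equation*}
By (\ref{IR}), $G(0,0)\le C$. So the integral in (\ref{time}) is at most $CW(1+\ln L+\sqrt{\gamma L})\le CW\Lambda L^2\kappa(L)$ for $1\le L\le t_m$. Let a subscript $s$ mark quantities taken at $r+s\le r_0$, $s\ge0$. Since $G_s\le G$, we have
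\begin{equation}
\Theta_s(L)\le CW\Lambda\chi_s^2\kappa(L),\qquad g_s(t/2)\le\frac2t\,\Theta_s(t/4)\le CW\Lambda\chi_s^2\,\frac{\kappa(t)}t\quad(4\le t\le t_m).
\label{boot}
\end{equation}

We also need the decay of $\chi_s$. By (\ref{IR}), the bubble $B=\sum_x\int G^2d\tau$ satisfies
\begin{equation*}
B\le CT\sum_\omega\min\{(\chi^{-1}+K)^{-1/2},K^{-2}\}\le C(T\sqrt\chi+\Lambda)\le C\Lambda .
\end{equation*}
By (iv), $-\partial_s\chi_s=\chi_s^2-\frac12\iint|U_4(o,u,w,w)|\,du\,dw\ge\chi_s^2-C\lambda B\,(-\partial_s\chi_s)$. Integrating this gives $\chi_s\le C\Lambda/s$.

There are now two estimates of $(G_s*G_s)(0,t)$. This function is non-increasing in $t$, so
\begin{equation*}
(G_s*G_s)(0,t)\le\frac1{2t}\int\frac{dk}{(2\pi)^d}\,\hat G_s(k,0)^2\le\frac{C\sqrt{\chi_s}}t\le\frac{C\Lambda^{1/2}}{t\,s^{1/2}} .
\end{equation*}
On the other hand, one of the two factors spans a time of at least $t/2$. Hence the convolution is at most $2\sum_yG_s(y,t/2)\,\mathcal G(y)$, where $\mathcal G(y)=\int G_s(y,\tau)d\tau$. By (ii) and (iii), $\sum_{|y|\le R}\mathcal G\le CR^2$, and $\mathcal G(y)\le C/R$ for $|y|>R$. Split the sum at $R=[g_s(t/2)/G_s(0,t/2)]^{1/3}\ge1$ and use (\ref{boot}):
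\begin{equation*}
(G_s*G_s)(0,t)\le C\,G(0,t/2)^{1/3}g_s(t/2)^{2/3}\le\frac{CW\Lambda^2\kappa(t)^{5/6}}{t\,s^{4/3}} .
\end{equation*}

Integrate $-\partial_sG_s\le CG_s*G_s$ from $s=0$ to $s=r_0-r$. Use the first estimate for $s\le W\Lambda^2\kappa(t)$ and the second for larger $s$. At $r_0$ the function $G$ is at most its value for $\lambda=0$. There $\chi\le1$, and (\ref{time}) gives $G(0,t)\le g(t)\le C\kappa(t)/t$. The range $1\le t\le4$ is covered by $G(0,0)\le C$. Altogether,
\begin{equation*}
W\le C\big(1+\Lambda^{3/2}W^{1/2}+\Lambda^{4/3}W^{2/3}\big).
\end{equation*}
The number $W$ is finite and the right side is sublinear in it. Therefore $W\le C\Lambda^4$, however large $\lambda$ is. Now (\ref{boot}) gives $t_E\le C\Lambda^5t_0$, provided that this is less than $t_m$. With (\ref{slow}) and $t_*\le4t_E$ we obtain the crossover law: \emph{in the GL model with $d\ge3$, uniformly in $\gamma$ and $T$,}
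\begin{equation}
c\,(\sqrt\chi+\gamma\chi)\le t_*\le C\Lambda^5(\sqrt\chi+\gamma\chi)\qquad\text{whenever}\quad T\Lambda^5(\sqrt\chi+\gamma\chi)\le c .
\label{cross}
\end{equation}
At $T=0$ this means $t_*\sim\xi+\gamma\xi^2$ up to powers of $\Lambda$. The AQM, with $z=1$, is found for $\gamma\xi\ll1$, and the QCDM, with $z=2$, for $\gamma\xi\gg1$. For fixed $\gamma$ the factor $\Lambda$ is bounded, so $t_*$, $\chi$ and $\xi^2$ are comparable without any logarithm.

These bounds also determine the correlations at the critical point. Let $T=0$. By (\ref{slow}),
\begin{equation*}
\int_{|\tau|\le t}g\,d\tau=\int(1-e^{-Et})\,\mu(dE)\le\chi\Big(yt+\frac C{yt_0}\Big).
\end{equation*}
This is at most $\chi/8$ for $t=ct_0$ and a suitable $y$. Each of the regions $|\tau|>t_E$, $|x|>\xi$ and $|x|\le c\sqrt\chi$ also carries at most $\chi/8$, the last one by (\ref{F1}). At least $\chi/2$ remains, and monotonicity in $\tau$ gives
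\begin{equation}
\sum_{c\sqrt\chi<|x|\le\xi}G(x,ct_0)\ge\frac\chi{4t_E}.
\label{shell}
\end{equation}
Here $G(x,ct_0)\le G_c(x,0)$. Given a distant site $x$, choose $r$ so that $c\sqrt\chi=d|x|$. Then (ii) gives $G_c(x,0)\ge\chi/[4t_E(2\xi+1)^d]$. Insert the bounds on $t_E$ and $\xi$, and use (\ref{F2}) for the upper bounds. In the GL model we get
\begin{gather}
c\,\Lambda_x^{-5-d/2}\le|x|^{d-1}(1+\gamma|x|)\,G_c(x,0)\le C\ln(2+\gamma|x|)\qquad(d\ge3),\label{G3}\\
c_\gamma(\ln|x|)^{-2}\le|x|^2\,G_c(x,0)\le C_\gamma\ln|x|\qquad(d=2),\label{G2}
\end{gather}
where $\Lambda_x=\ln[e+\min(|x|,1/\gamma)]$. For $d\ge3$ the adiabatic law $|x|^{1-d}$ thus turns into the dissipative law $|x|^{-d}$ at $|x|\sim1/\gamma$.

Let us consider the noise at $T=0$ and fixed $\gamma$. In this case $g(\tau)=\int e^{-E|\tau|}\mathcal S(dE)$. By (\ref{IR}), every octave carries a power $\mathcal S([E,2E])\le2E/K(E)\le C/\gamma$. For a lower bound, take a small $\omega$ and let $r_\omega$ be a point where $\chi=1/\omega$. Evaluate $\xi$ and $t=ct_0$ at $r_\omega$. Let $\delta\le1$ be a lower bound for the right side of (\ref{shell}) at $r_\omega$, and put $t'=C_\gamma\xi^2/\delta^2>t$. For every $r\in(r_c,r_\omega]$, properties (i), (ii) and the bounds (\ref{shell}), (\ref{F1}) give
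\begin{equation*}
\int(e^{-Et}-e^{-Et'})\,\mathcal S(dE)\ge\sum_{|x|\le\xi}[G(x,t)-G(x,t')]\ge\delta/2 .
\end{equation*}
By the octave bound, frequencies below $E_-$ contribute at most $C_\gamma E_-t'$. Frequencies above $E_+\ge1/t$ contribute at most $C_\gamma e^{-E_+t}$. Hence the band $[c_\gamma\delta^3/\xi^2,\,C_\gamma\omega\ln(2/\delta)]$ carries a power of at least $\delta/4$. With $l=\ln(1/\omega)$, and whenever $1/\omega\le\chi<\infty$,
\begin{equation}
\begin{aligned}
\mathcal S([c_\gamma\omega,\ C_\gamma\omega])&\ge c_\gamma&&(\text{GL},\ d\ge3),\\
\mathcal S([c_\gamma\omega/l^4,\ C_\gamma\omega\ln l])&\ge c_\gamma/l&&(\text{GL},\ d=2),\\
\mathcal S([c_\gamma\omega^2/l^3,\ C_\gamma\omega\ln l])&\ge c_\gamma/l&&(\text{both models, any }d).
\end{aligned}
\label{noise}
\end{equation}
Together with the octave bound, this excludes every power law for the critical noise except $1/f$. The noise found in \cite{V} for the bare propagator therefore survives the interaction.

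Finally, consider $d=1$, the example discussed in \cite{V}, where the critical point is expected to be non-Gaussian. Use (\ref{shell}) with $\chi=R/C$, together with (\ref{tE}), (\ref{F2}) and (\ref{xi1}). For both the GL chain and the Ising chain, and for all large $R$ and $|x|$,
\begin{equation}
\sum_{c\sqrt R<|x|\le R}G_c(x,0)\ge\frac c{\ln R},\qquad G_c(x,0)\le\frac{C\ln(2+\gamma|x|)}{\gamma|x|}.
\label{G1}
\end{equation}
Each such range contains a site with $G_c(x,0)\ge c/(|x|\ln^2|x|)$. Hence $\limsup_{|x|\to\infty}\ln G_c(x,0)/\ln|x|=-1$. This proves the value $z+\eta-1=1$ measured in \cite{Werner}. The undamped Ising chain has $G_c\sim|x|^{-1/4}$ \cite{Pfeuty}. So any damping changes the exponent from $1/4$ to exactly $1$, and the undamped law cannot persist beyond $|x|\sim\gamma^{-4/3}$, up to a logarithm. By (\ref{main}) and (\ref{xi1}), every limit point of $\ln t_*/\ln\xi$ lies in $[1,2]$.

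Thus the multi-critical behaviour proposed in \cite{V} is a property of the interacting system. For $d\ge3$ the two quantum modes meet at $\gamma^2\chi\sim1$, and both give way to the classical mode at $T(\sqrt\chi+\gamma\chi)\sim1$, up to logarithms. One conclusion of \cite{V} has to be changed for this model. If the system is first cooled to $T=0$ and then tuned to the transition, adiabatic scaling can only be transient: in every dimension the limiting behaviour is that of the QCDM. We have not determined $z$ and $\eta$ separately in $d=1$, nor the exponents inside the CCDM. The lower bound in (\ref{G1}) is proved for sums over $x$ and not at every site, and the logarithmic factors are not claimed to be optimal.

\end{document}
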